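# A positive kernel for quasiconformal stretching and rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala, Iwaniec, Prause and Saksman determined the joint stretching and rotation spectrum of planar quasiconformal maps, the ellipse of complex exponents $\beta$ for which $|f_z^\beta|$ is locally integrable, and the rotation spectrum of bilipschitz maps. We give a short proof of all three results, including sharpness. The ellipse is exactly the range in which an explicit variant of the Poisson kernel is positive. Jensen's inequality for this kernel reduces every upper bound to adding up the areas of disjoint discs.

## 1. Introduction

### 1.1. The theorem

Throughout, $K>1$, $k=\frac{K-1}{K+1}$, $\mathbb D$ is the unit disc, and $\dim$ is Hausdorff dimension. A $K$-quasiconformal map is a $W^{1,2}_{\rm loc}$ homeomorphism between plane domains with $f_{\bar z}=\mu f_z$ and $|\mu|\le k$. A *holomorphic motion* is a family of injections $\Psi_\zeta:\mathbb C\to\mathbb C$, $\zeta\in\mathbb D$, such that $\Psi_0=\mathrm{id}$ and each $\Psi_\zeta(z)$ is holomorphic in $\zeta$. For motions of subsets, see the remark ending Section 3.

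Let $f$ be continuous and injective on a convex set $D$. On the convex set $\{(z,r): r>0,\ z\in D,\ z+r\in D\}$ there is a continuous branch
$$\ell_f(z,r)=\log\frac{f(z+r)-f(z)}{r}.$$
It is unique up to an additive constant, which does not affect the theorem below. For quasiconformal $f$ we define locally, as in [AIPS, §3.3],
$$\log f_z(z)=\lim_{r\to0}\ell_f(z,r)-\log(1+\mu(z))\quad\text{a.e.},\qquad f_z^\beta=e^{\beta\log f_z},\tag{1}$$
where $\log(1+\mu)$ is the principal value.

Let $E_f(\tau)$ be the set of $z$ for which $\ell_f(z,r_n)/\log r_n\to\tau-1$ along some sequence $r_n\to0$. For $\tau=\alpha(1+i\gamma)$ with $\alpha>0$ and $\gamma\in\mathbb R$, this says that
$$\frac{\log|f(z+r_n)-f(z)|}{\log r_n}\to\alpha,\qquad \frac{\arg(f(z+r_n)-f(z))}{\log|f(z+r_n)-f(z)|}\to\gamma .$$
Finally, put
$$\mathcal E_k=\Big\{\beta\in\mathbb C:|\beta|+|\beta-2|<\frac2k\Big\},\qquad F_k(\tau)=1+\alpha-\frac1k\sqrt{(1-\alpha)^2+(1-k^2)\alpha^2\gamma^2}.$$

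**Theorem** (Astala–Iwaniec–Prause–Saksman).

**(A)** *Let $f$ be $K$-quasiconformal on a domain, or let $f=\Psi_\lambda$ for a holomorphic motion $\Psi$ and $|\lambda|=k$. If $F_k(\tau)<0$, then $E_f(\tau)$ is empty. Otherwise*
$$\dim E_f(\tau)\le F_k(\tau),$$
*and for each $\lambda$ with $|\lambda|=k$, equality holds for some $K$-quasiconformal map of the form $\Psi_\lambda$.*

**(B)** *If $f$ is $K$-quasiconformal on $\Omega$ and $\beta\in\mathcal E_k$, then $|f_z^\beta|\in L^1_{\rm loc}(\Omega)$. For each $\beta\notin\mathcal E_k$ this fails for some $K$-quasiconformal $f$.*

**(C)** *Let $f:\mathbb C\to\mathbb C$ be $L$-bilipschitz, $L>1$, and let $|\gamma|\le L-1/L$. Then*
$$\dim\Big\{z:\ \limsup_{r\to0}\frac{\arg(f(z+r)-f(z))}{\log r}=\gamma\Big\}\le 2-\frac{2L}{L^2-1}|\gamma| .$$
*For each such $\gamma$, equality holds for some $L$-bilipschitz map.*

In the numbering of the arXiv version of [AIPS], part (A) contains Theorems 1.4, 3.3 and 5.1, part (B) is Theorem 1.2, and part (C) is Theorem 1.1. Taking $\beta=\pm ib$ in (B) gives Corollary 1.3 there: $e^{b|\arg f_z|}\in L^1_{\rm loc}$ for $0<b<4K/(K^2-1)$.

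### 1.2. Earlier proofs

For real exponents the theory is due to Astala [As]. His method combines a holomorphic motion with a variational principle. It was shortened by Eremenko and Hamilton [EH], turned into an interpolation lemma in [AIPS12], and recast through inf-harmonic functions in [FRY]. The recent solution of Iwaniec's conjecture [A+] gives a real-variable route to Astala's higher integrability theorem. These works do not treat the rotation spectrum.

The only proof of the full theorem that I know is the original one in [AIPS]. It has five stages:

1. The maps of a holomorphic family are shown to be simultaneously differentiable almost everywhere, and two definitions of $\log f_z$ are identified (Lemmas 3.6 and 3.7).
2. An interpolation lemma for complex exponents is proved by truncation, optimization over probability densities, and the Schwarz lemma (Lemma 4.1).
3. This gives a Burkholder-type inequality (Theorem 4.3). The authors note that for (B) this stage can be bypassed by another use of stage 2.
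4. Distortion estimates for conformal maps give a reverse Hölder inequality, which leads from derivatives back to increments (Lemma 3.2 and Theorem 4.6).
5. Sharpness comes from self-similar examples, a pointwise rotation estimate (Theorem 3.1), and a limit in a parameter.

Hitruhin [Hi] and Bongers [Bo] strengthened the examples at the level of Hausdorff measure. Hirviniemi, Prause and Saksman [HPS] applied the variational principle directly to complex increments on disjoint discs, to obtain better bounds on a line.

### 1.3. What is new

The theorem is not new; the proof is. Its key is Lemma 1, a *pointwise* inequality for a single holomorphic function, given by an explicit probability measure. The measure does not depend on the function, so the inequality can simply be summed. This yields one packing estimate, Lemma 2, which gives all three upper bounds and replaces stages 1–4. The same kernel identifies the counterexamples in (B).

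For stage 5 we keep the nested annuli of [AIPS], but use factorial scales, so that one map attains the exact dimension. Its rotation is read off from its stretching by harmonic conjugation, so no winding estimate is needed.

The appendix, which is not used in the proof, shows that Lemma 1 also gives the Burkholder-type inequality of stage 3.

Several ideas are borrowed. Moving a family of disjoint discs holomorphically is Astala's idea; see also [HPS]. Combining a Poisson integral with Jensen's inequality is classical in complex interpolation [Ca]. The positivity of our kernel is a dual form of the Schwarz lemma step in [AIPS].

### 1.4. Classical tools

We use the $5r$-covering lemma, the mass distribution principle, and the following textbook facts [AIM].

**(T1)** Quasiconformal maps are differentiable with $f_z\ne0$ almost everywhere. A nonconstant uniform limit of $K$-quasiconformal maps is $K$-quasiconformal. Two quasiconformal maps of a domain with the same coefficient $\mu$ differ by postcomposition with a conformal map.

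**(T2)** (Ahlfors–Bers [AB].) Let $\mu_\zeta(z)$ be measurable in $z\in\mathbb C$ and holomorphic in $\zeta\in\mathbb D$, with $|\mu_\zeta|\le|\zeta|$. Then the quasiconformal maps of $\mathbb C$ with coefficients $\mu_\zeta$ that fix $0$ and $1$ form a holomorphic motion.

**(T3)** (The $\lambda$-lemma [MSS].) A holomorphic motion is jointly continuous. For each $\rho<1$ there is $H\ge1$ such that, for $|\zeta|\le\rho$,
$$|x-z|\le|y-z|\ \Longrightarrow\ |\Psi_\zeta(x)-\Psi_\zeta(z)|\le H\,|\Psi_\zeta(y)-\Psi_\zeta(z)|.\tag{2}$$
Inequality (2) is Schottky's theorem applied to the ratio of the two differences, which omits $0$ and $1$ when $x,y,z$ are distinct.

By joint continuity, we can choose $\ell_{\Psi_\zeta}(z,r)$ continuous on the convex set $\mathbb D\times\mathbb C\times(0,\infty)$ and equal to $0$ at $\zeta=0$. We always use this branch for a motion. It is holomorphic in $\zeta$.

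## 2. The kernel

For $0<\kappa<1$ we claim that
$$\beta\in\mathcal E_\kappa\iff 1+\operatorname{Re}\frac{\beta u}{1-u}>0\ \text{ whenever }|u|=\kappa.\tag{3}$$
Indeed, multiplying the expression on the right by $|1-u|^2$ gives $1+\kappa^2(1-\operatorname{Re}\beta)+\operatorname{Re}((\beta-2)u)$. Since $4(1-\operatorname{Re}\beta)=|\beta-2|^2-|\beta|^2$, the minimum of this over $|u|=\kappa$ is
$$1+\kappa^2(1-\operatorname{Re}\beta)-\kappa|\beta-2|=\Big(1-\kappa\,\frac{|\beta-2|+|\beta|}2\Big)\Big(1-\kappa\,\frac{|\beta-2|-|\beta|}2\Big).$$
The last factor is at least $1-\kappa>0$, which proves (3).

**Lemma 1.** *Let $0<|\lambda|<1$ and $\beta\in\mathcal E_{|\lambda|}$. There is a probability measure $\nu$ on a circle $|\zeta|=\rho<1$ such that every holomorphic $g:\mathbb D\to\mathbb C$ with $g(0)=0$ satisfies*
$$\big|e^{\beta g(\lambda)}\big|\le\int\big|e^{g(\zeta)}\big|^2\,d\nu(\zeta).$$

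*Proof.* Choose $\rho\in(|\lambda|,1)$ with $\beta\in\mathcal E_{|\lambda|/\rho}$. Let $m$ be normalized arc length on $|\zeta|=\rho$, and set
$$Q(\zeta)=\frac{\lambda}{\zeta-\lambda}=\sum_{n\ge1}\Big(\frac\lambda\zeta\Big)^n,\qquad d\nu=\big(1+\operatorname{Re}(\beta Q)\big)\,dm .$$
The density is positive by (3) with $u=\lambda/\zeta$. Integrating power series term by term gives
$$\int Q\,dm=\int g\,dm=\int\bar gQ\,dm=0,\qquad\int gQ\,dm=g(\lambda).$$
Hence $\nu$ has mass $1$ and $\int 2\operatorname{Re}g\,d\nu=\operatorname{Re}(\beta g(\lambda))$. Now apply Jensen's inequality to the exponential function. ∎

## 3. The upper bounds

**Lemma 2.** *Let $f$ be as in (A), let $D$ be a disc with $\overline D$ in the domain of $f$, and let $\beta\in\mathcal E_k$. There is $C<\infty$ such that every family of disjoint discs $B(z_j,r_j)\subset D$ satisfies*
$$\sum_j r_j^2\,\big|e^{\beta\ell_f(z_j,r_j)}\big|\le C.\tag{4}$$

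*Proof.* First let $f=\Psi_\lambda$. Apply Lemma 1 to each function $g(\zeta)=\ell_{\Psi_\zeta}(z_j,r_j)$. The left side of (4) is then at most
$$\int\sum_j\delta_j(\zeta)^2\,d\nu(\zeta),\qquad\text{where }\ \delta_j(\zeta)=|\Psi_\zeta(z_j+r_j)-\Psi_\zeta(z_j)|.$$
Let $M$ bound $|\Psi_\zeta(z)|$ for $|\zeta|=\rho$ and $z\in\overline D$. For $i\ne j$ we have $r_j\le|z_i-z_j|$, so (2) gives $\delta_j\le H|\Psi_\zeta(z_i)-\Psi_\zeta(z_j)|$. Thus the discs $B\big(\Psi_\zeta(z_j),\delta_j/(2H)\big)$ are disjoint. They lie in $B(0,2M)$, so comparing areas gives $\sum_j\delta_j^2\le16H^2M^2$. This proves (4) for motions.

Now let $f$ be $K$-quasiconformal, and extend its coefficient $\mu$ by zero. Let $\Psi$ be the motion given by (T2) for $\mu_\zeta=\zeta\mu/k$. By (T1), $f=\varphi\circ\Psi_k$ with $\varphi$ conformal. The quotient $(\varphi(a)-\varphi(b))/(a-b)$, read as $\varphi'(a)$ when $a=b$, is continuous and never zero. With $a=\Psi_k(z)$ and $b=\Psi_k(w)$, it has a continuous, hence bounded, logarithm on the compact convex set $\overline D\times\overline D$. So $\ell_f-\ell_{\Psi_k}$ is bounded, and (4) passes from $\Psi_k$ to $f$. ∎

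**The bound in (A).** The ellipse $\mathcal E_k$ consists of the points $\beta=1+(x+iy\sqrt{1-k^2})/k$ with $x^2+y^2<1$. Therefore
$$\inf_{\beta\in\mathcal E_k}\big[2+\operatorname{Re}(\beta(\tau-1))\big]=\inf_{x^2+y^2<1}\Big[1+\alpha+\frac{(\alpha-1)x-\sqrt{1-k^2}\,\alpha\gamma y}{k}\Big]=F_k(\tau).$$
Let $d>F_k(\tau)$, and choose $\beta\in\mathcal E_k$ with $2+\operatorname{Re}(\beta(\tau-1))<d$. Let $D$ be as in Lemma 2. By the definition of $E_f(\tau)$, each $z\in E_f(\tau)\cap D$ has arbitrarily small radii $r$ with
$$r^d\le r^2\big|e^{\beta\ell_f(z,r)}\big| .$$

If $F_k(\tau)<0$, take $d<0$. Then these radii contradict (4) for a single disc, so $E_f(\tau)\cap D$ is empty.

Otherwise, fix $\varepsilon>0$. The $5r$-covering lemma gives disjoint discs $B(z_j,r_j)\subset D$ of the above kind, with $r_j<\varepsilon$, such that the discs $B(z_j,5r_j)$ cover $E_f(\tau)\cap D$. By (4), $\sum r_j^d\le C$, independently of $\varepsilon$. Hence $\dim(E_f(\tau)\cap D)\le d$. Cover the domain by countably many discs $D$ and let $d\downarrow F_k(\tau)$. ∎

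**The integrability in (B).** Let $D'$ be a disc with closure in $D$, and let $r$ be small. For each $w$, the discs of radius $r$ centred at the points of $(w+2r\mathbb Z^2)\cap D'$ are disjoint and lie in $D$. Averaging (4) over $w\in[0,2r)^2$ gives
$$\int_{D'}\big|e^{\beta\ell_f(z,r)}\big|\,dA(z)\le4C .$$
Let $r\to0$. Since $\log(1+\mu)$ is bounded, (1) and Fatou's lemma give $\int_{D'}|f_z^\beta|\,dA<\infty$. ∎

**The bound in (C).** Either $f$ or $\bar f$ is $L^2$-quasiconformal, and $|\operatorname{Re}\ell_f|\le\log L$. So the set in (C) lies in $E_f(1+i\gamma)$ or in $E_{\bar f}(1-i\gamma)$, respectively. Apply (A) with $k=\frac{L^2-1}{L^2+1}$, for which
$$F_k(1\pm i\gamma)=2-\frac{\sqrt{1-k^2}}{k}|\gamma|=2-\frac{2L}{L^2-1}|\gamma|.\qquad∎$$

**Remark (motions of subsets).** Theorem 1.4 of [AIPS] is phrased for a motion of a set $X\subset\mathbb C$, which is then extended to the plane by Słodkowski's theorem [Sl]. Part (A) applies to every such extension. One can also avoid extending. For $z,z+r\in X$, define $\ell_{\Psi_\zeta}(z,r)$ by continuation from $\zeta=0$. The proof of the bound in (A) is unchanged, since (2) and the bound $M$ on bounded subsets of $X$ both follow from Schottky's theorem.

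## 4. Sharpness

For $u\in\mathbb D$ put $\sigma=\sigma(u)=2u/(1-u)$. This ranges over the half-plane $\operatorname{Re}\sigma>-1$. The power maps $P_u(z)=z|z|^\sigma$ form a holomorphic motion, and
$$\partial_zP_u=\Big(1+\frac\sigma2\Big)|z|^\sigma,\qquad\partial_{\bar z}P_u=\frac\sigma2\,\frac z{\bar z}\,|z|^\sigma .\tag{5}$$
So $P_u$ is quasiconformal with $|\mu|=|u|$. If $\sigma=\pm i(L-1/L)$, the singular values $|1+\sigma/2|\pm|\sigma/2|$ of its differential are $L$ and $1/L$, so $P_u$ is $L$-bilipschitz.

**Sharpness in (B).** If $\beta\notin\mathcal E_k$, then (3) gives $u$ with $|u|=k$ and $\operatorname{Re}(\beta\sigma)\le-2$. The map $f=P_u$ is smooth off $0$, so the logarithm (1) is continuous there. By (5) it equals $\sigma\log|z|$ plus a constant. Thus $|f_z^\beta|=c|z|^{\operatorname{Re}(\beta\sigma)}$ with $c>0$, which is not integrable near $0$. ∎

For (A) and (C) we use the power map on a fraction $t$ of all scales.

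**Lemma 3.** *For each $t\in[0,1]$ there are a holomorphic motion $\Phi$ and a nonempty set $E$ with $\dim E\ge2(1-t)$ such that, for every $u\in\mathbb D$:*

1. *$\Phi_u$ is quasiconformal with $|\mu|\le|u|$, and it is $L$-bilipschitz if $\sigma(u)=\pm i(L-1/L)$;*
2. *$\lim_{r\to0}\ell_{\Phi_u}(z,r)/\log r=t\sigma(u)$ for every $z\in E$.*

*Proof.* For $t=1$ take $\Phi_u=P_u$ and $E=\{0\}$. Now let $t<1$.

*The set.* Put
$$s_n=n^{-t/(1-t)},\qquad S_n=s_1\cdots s_{n-1},\qquad R_1=S_1=1,\qquad R_{n+1}=\frac{s_nR_n}{2n}.$$
Generation $1$ is the closed unit disc. For each disc $\overline B(c,R_n)$ of generation $n$, place $n^2$ disjoint closed discs of radius $R_{n+1}$ in its core $B(c,s_nR_n)$. They fit in the cells of an $n\times n$ grid on the square inscribed in the core. These discs form generation $n+1$. Let $E$ be the set of points that lie in a disc of every generation.

Generation $n$ has $N_n=((n-1)!)^2$ discs, and $R_n=2^{1-n}((n-1)!)^{-1/(1-t)}$. Since $\log n!\sim n\log n$,
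$$R_{n+1}=R_n^{1+o(1)},\qquad S_n=R_n^{t+o(1)},\qquad 1/N_n=R_n^{2(1-t)+o(1)}.\tag{6}$$
Consider the probability measure on $E$ that gives mass $1/N_n$ to each disc of generation $n$. A disc of radius $r\in(R_{n+1},R_n]$ meets at most $9$ of these, by comparing areas. So its mass is at most $9/N_n=r^{2(1-t)+o(1)}$. The mass distribution principle gives $\dim E\ge2(1-t)$.

*The maps.* Let $f_0=\mathrm{id}$. Let $f_n=f_{n-1}$ outside the discs of generation $n$, and on each such disc $\overline B(c,R_n)$ put
$$f_n(z)=f_{n-1}(c)+S_n^\sigma\,(z-c)\,\max\Big\{\frac{|z-c|}{R_n},\,s_n\Big\}^{\sigma}.$$
On the core, $f_n$ is a similarity with derivative $S_{n+1}^\sigma$. Thus, by induction, step $n$ replaces the similarity $f_{n-1}(c)+S_n^\sigma(z-c)$ by a homeomorphism with the same boundary values and the same image. This image is a disc of radius
$$R_n'=R_nS_n^{\operatorname{Re}\sigma}\le R_n/S_n\le2^{1-n},$$
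and later steps do not change it. Hence $f_n$ converges uniformly in $(u,z)$. The limit $\Phi_u$ is holomorphic in $u$, equals the identity for $u=0$, and maps each disc of generation $n$ onto a disc of radius $R_n'$.

Each $f_n$ is a piecewise smooth homeomorphism. Off finitely many circles it is locally a similarity, or $P_u$ composed with similarities. So it is quasiconformal with $|\mu|\le|u|$. If $\sigma=\pm i(L-1/L)$, all the factors $S_n^\sigma$, $s_n^\sigma$, $R_n^{-\sigma}$ have modulus $1$, so $f_n$ and $f_n^{-1}$ are $L$-Lipschitz by (5). Passing to the limit with (T1) proves assertion 1. In particular $\Phi_u$ is injective, so $\Phi$ is a holomorphic motion.

*The exponent.* Fix $z\in E$ and $\rho<1$. Let $|u|\le\rho$ and $R_{n+1}<r\le R_n$. The disc of generation $n$ containing $z$ has a point at distance at least $r$ from $z$. The disc of generation $n+2$ containing $z$ lies in $B(z,r)$. So (2) gives
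$$R_{n+2}'/H\le|\Phi_u(z+r)-\Phi_u(z)|\le2HR_n' .$$
By (6), both bounds are $r^{1+t\operatorname{Re}\sigma+o(1)}$, uniformly for $|u|\le\rho$. Thus the real parts of the holomorphic functions
$$u\longmapsto\frac{\ell_{\Phi_u}(z,r)}{\log r}-t\sigma(u)$$
tend to $0$ locally uniformly as $r\to0$. These functions vanish at $u=0$, so by the Schwarz integral formula they tend to $0$ themselves. This is assertion 2. ∎

**Equality in (A).** For $\tau=1$ use the constant motion $\Psi_\zeta=\mathrm{id}$. Otherwise write $w=\tau-1=x+iy\neq0$ and define $t$ by $F_k(\tau)=2(1-t)$, that is,
$$k(2t+x)=\sqrt{x^2+(1-k^2)y^2}.$$
Then $t>0$ because $w\ne0$, and $t\le1$ because $F_k(\tau)\ge0$. Squaring gives $k|w+2t|=|w|$. So $u=w/(w+2t)$ satisfies $|u|=k$ and $t\sigma(u)=w$. Lemma 3 now gives $E\subset E_{\Phi_u}(\tau)$ and $\dim E\ge F_k(\tau)$. For a prescribed $\lambda$ with $|\lambda|=k$, take $\Psi_\zeta=\Phi_{\zeta u/\lambda}$. ∎

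**Equality in (C).** Apply Lemma 3 with $t=|\gamma|/(L-1/L)$ and $\sigma=\pm i(L-1/L)$, choosing the sign so that $t\sigma=i\gamma$. The map $\Phi_u$ is $L$-bilipschitz. At every point of $E$ the quotient in (C) converges to $\gamma$, and
$$\dim E\ge2(1-t)=2-\frac{2L}{L^2-1}|\gamma|.$$
This completes the proof of the theorem. ∎

## Appendix. The Burkholder-type inequality

We derive the inequality of [AIPS, Theorem 4.3] from Lemma 1. The deformation below is the one used in [AIPS].

A quasiconformal map of $\mathbb C$ whose coefficient vanishes off $\mathbb D$ is *principal* if it equals $z+o(1)$ at infinity. Fact (T2) also holds with this normalization. The classical area theorem says that the Jacobian $J$ of a principal map satisfies $\int_{\mathbb D}J\,dA\le\pi$. We use the branch with $\ell_f(z,r)\to0$ as $r\to\infty$. For a motion of principal maps this is the branch of §1.4, because the difference quotients tend to $1$ locally uniformly in $\zeta$.

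**Proposition.** *Let $f$ be principal with $|\mu|\le k\chi_{\mathbb D}$. Let $p\in\mathbb C\setminus\{0\}$ satisfy $1\le|p-1|\le1/k$, and let $|\beta|+|\beta-2|\le2|p-1|$. Let $\omega(z)$ be unimodular, with $p\omega$ and $1+\omega|\mu|$ having the same argument. Then*
$$\int_{\mathbb D}\Big(\big||f_z|+\omega|f_{\bar z}|\big|-|p||f_{\bar z}|\Big)\,\Big|\big((1+\omega|\mu|)f_z\big)^{\beta-1}\Big|\,dA\le\pi .$$

*Proof.* Put $\eta=\omega|\mu|$ and $s=p\eta/(1+\eta)\ge0$. The integrand equals $(1-s)\,|((1+\eta)f_z)^\beta|$. Since $s=\eta(p-s)$, we have $s\le k|p-s|\le1+k|s-1|$, so $s\le1$. We will use the identity
$$1-|a|^2=|1+a|^2\Big(1-2\operatorname{Re}\frac a{1+a}\Big).\tag{7}$$

Suppose first that $|p-1|=1$. Then $\beta\in[0,2]$ and $\operatorname{Re}(1/p)=1/2$. By (7) with $a=\eta$, the integrand for $\beta=2$ is $J$. The case $\beta=0$ is trivial, and Hölder's inequality gives the rest.

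Now let $|p-1|>1$ and $\lambda=1/(p-1)$. By Fatou's lemma we may assume $\beta\in\mathcal E_{|\lambda|}$. Put
$$a_\zeta=\frac{s\zeta}{1+(1-s)\zeta},\qquad\mu_\zeta=\frac{\mu}{\eta}\,a_\zeta\quad(\mu_\zeta=0\text{ where }\mu=0).$$
Then $|\mu_\zeta|=|a_\zeta|\le|\zeta|$ and $a_\lambda=\eta$. So the principal maps $\Psi_\zeta$ with coefficients $\mu_\zeta$ form a motion with $\Psi_\lambda=f$. Since $2\operatorname{Re}\frac{a_\zeta}{1+a_\zeta}=2s\operatorname{Re}\frac\zeta{1+\zeta}\le s$, identity (7) and the area theorem give
$$\int_{\mathbb D}(1-s)\,|(1+a_\zeta)\,\partial_z\Psi_\zeta|^2\,dA\le\pi.\tag{8}$$

Apply Lemma 1 to
$$g(\zeta)=\ell_{\Psi_\zeta}(z,r)+\log(1+a_\zeta(z))-\log(1+\mu_\zeta(z)),$$
multiply by $1-s(z)$, and integrate over $z\in\mathbb D$. As $r\to0$, the difference quotients of $\Psi_\zeta$ converge in $L^2(\mathbb D)$ to $\partial_x\Psi_\zeta=(1+\mu_\zeta)\partial_z\Psi_\zeta$. For $r<1$ and $|\zeta|=\rho$, their squared norms are at most
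$$\int_{2\mathbb D}|\partial_x\Psi_\zeta|^2\,dA\le\frac{1+\rho}{1-\rho}\operatorname{area}\Psi_\zeta(2\mathbb D),$$
which is bounded in $\zeta$. By dominated convergence and (8), the right side of the integrated inequality has limit at most $\pi$. On the left, $g(\lambda)\to\log f_z+\log(1+\eta)$ almost everywhere by (1). Fatou's lemma finishes the proof. ∎

Equality holds for the identity. It also holds when $\operatorname{Re}(\beta/p)=1$ and $f=P_{-\eta}$ on $\mathbb D$, with $\eta$ constant and $0\le s<1$, since the integrand is then $(1-s)|z|^{-2s}$.
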